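\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Cu}{\mathrm{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the critical limit theorem for mesoscopic linear statistics of the modified GUEs}
\author{Claude}
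\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Johansson and Lambert found the limit law of mesoscopic linear statistics for a family of determinantal processes, the modified GUEs, at the critical scale between Poisson and random matrix behavior. We give a short proof of their theorem, including the formula for the cumulants. It rests on one observation: if the correlation operator and the test function converge strongly as operators, then convergence of the variance implies convergence of every cumulant. The argument treats all mesoscopic scales and all bounded, compactly supported $H^{1/2}$ test functions at once, and it needs no exponential decay of the spectrum. We also recover the two non-critical central limit theorems, and we show that the critical limit is Gaussian exactly when the spectrum is a Fermi function. The last result corrects a statement of the original paper about the Moshe--Neuberger--Shapiro ensemble.
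\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Introduction}

Many point processes look like random matrix eigenvalues in one range of scales and like independent points in another. Mesoscopic linear statistics locate the change of behavior. They have been used for this purpose for Dyson's Brownian motion \cite{DJ}, for thinned ensembles \cite{BeD,L19} and for $\beta$-ensembles with small $\beta$ \cite{DLP}. Johansson and Lambert \cite{JL} studied the processes obtained by smoothing the spectral cutoff in the kernel of the Gaussian Unitary Ensemble (GUE). The motivating example is the grand canonical Moshe--Neuberger--Shapiro (MNS) ensemble \cite{MNS,J07}, that is, free fermions in a harmonic trap at positive temperature.

The main result of \cite{JL} is a limit theorem at the scale where the transition takes place. Its proof compares the correlation kernel with a mixture of sine kernels, a method which was later applied to other models in \cite{L18,L19}. We know of no other proof. In this paper we give one in which the only cumulant that has to be estimated is the variance.

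\subsection{The modified GUEs}

Let $h_k$ be the orthonormal Hermite functions, so that $h_k''+(2k+1-t^2)h_k=0$. Put $\varphi_k(x)=\sqrt c\,h_k(cx)$, where $c=\pi\sqrt{N/2}$.

\begin{definition}
A {\bf shape} is a function $\Psi(t)=\int_t^\infty\Phi$, where $\Phi$ is a probability density with a finite first moment. Given a shape, $0<\alpha<1$ and $\tau>0$, the {\bf modified GUE} is the determinantal process $\Xi=\sum_i\delta_{X_i}$ on $\R$ with kernel
\begin{equation}\label{kernel}
K(x,y)=\sum_{k\ge0}p_k\,\varphi_k(x)\varphi_k(y),\qquad p_k=\Psi\Big(\frac{k-N}{\tau N^\alpha}\Big).
\end{equation}
\end{definition}

Every shape considered in \cite{JL} is of this form. The MNS ensemble corresponds to the Fermi function $\psi(t)=(1+e^t)^{-1}$. For $0<\delta<1$ and a real test function $f$, let
\[
\Xi f_\delta=\sum_i f(N^\delta X_i),\qquad \tilde\Xi f_\delta=\Xi f_\delta-\E[\Xi f_\delta].
\]
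We write $\hat f(u)=\int f(x)e^{-2\pi iux}dx$ and
\begin{equation}\label{norm}
\|f\|_{H^{1/2}}^2=\int|\hat f(u)|^2|u|\,du=\frac1{4\pi^2}\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2dxdy .
\end{equation}
The real, compactly supported functions in the Sobolev space $H^s(\R)$ form the space $H^s_0$.

Let $f$ be bounded and let $F$ be multiplication by $f(N^\delta x)$. The operator $K$ is trace class, and $\E[e^{z\Xi f_\delta}]=\det(1+(e^{zF}-1)K)$. So the cumulant $\Cu^n[\Xi f_\delta]$ is the trace of the coefficient of $z^n/n!$ in
\begin{equation}\label{log}
\log\big(1+(e^{zF}-1)K\big)=\sum_{n\ge1}\frac{z^n}{n!}\sum_{|\m|=n}\M(\m)\,F^{m_1}K\cdots F^{m_\ell}K ;
\end{equation}
see \cite{S00,S02}. Here $\m=(m_1,\dots,m_\ell)$ runs over the tuples of positive integers with sum $n$, and we use the notation
\[
\M(\m)=\frac{(-1)^{\ell+1}}{\ell}\,\frac{n!}{m_1!\cdots m_\ell!},\qquad \overline m_i=m_1+\dots+m_i .
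\]

\subsection{Main results}

For $n\ge2$, define
\begin{equation}\label{B}
\B^n_\Psi=\sum_{|\m|=n}\ell\,\M(\m)\int x\,\Phi(x)\Psi(x)^{\ell-1}dx .
\end{equation}
These are the constants of \cite{JL}: to get the expression given there, insert the factor $(\Psi+(1-\Psi))^{n-\ell}$ and expand it. In particular $\B^2_\Psi=\int\Psi(1-\Psi)$, which is normalized to $1$ in \cite{JL}. When the scales $\delta$ and $\alpha$ differ, the fluctuations are Gaussian \cite[Theorems 1.4 and 1.5]{JL}.\footnote{Numbers refer to the arXiv version of \cite{JL}. We do not consider the microscopic scale $\delta=1$.}

\begin{theorem}\label{thm:CLT}
Let $\Psi$ be a shape and let $f\in H_0^{1/2}$ be bounded. As $N\to\infty$,
\begin{align*}
N^{(\delta-\alpha)/2}\,\tilde\Xi f_\delta&\ \Rightarrow\ \No\big(0,\tfrac\tau2\B^2_\Psi\|f\|_{L^2}^2\big)&&\text{if }0<\delta<\alpha,\\
\tilde\Xi f_\delta&\ \Rightarrow\ \No\big(0,\|f\|_{H^{1/2}}^2\big)&&\text{if }\alpha<\delta<1.
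\end{align*}
\end{theorem}
\begin{proof} Section \ref{sect:CLT}. \end{proof}

The critical case $\delta=\alpha$ needs more notation. Let $\R^n_<=\{x_1<\dots<x_n\}$, and equip $\R_0^n=\{u_1+\dots+u_n=0\}$ with the measure $du=du_1\cdots du_{n-1}$. Put $U_j=u_1+\dots+u_j$ and
\begin{equation}\label{G}
\G^\m_\theta(u,x)=\sum_{\sigma\in\mathbb S(n)}\max_{i\le\ell}\big\{U_{\overline m_i}-U_{\overline m_s}-\theta(x_{\sigma(i)}-x_{\sigma(s)})\big\},
\end{equation}
where, for each permutation $\sigma$, the index $s\le \ell$ is defined by $\sigma(s)=\min_{i\le\ell}\sigma(i)$. The following is the main theorem \cite[Theorem 1.7]{JL}. It is proved there under the further assumption that $\Phi$ decays exponentially.

\begin{theorem}\label{thm:main}
Let $\Psi$ be a shape, $0<\alpha<1$, $\tau>0$ and $\theta=\tau/4$. For every bounded $f\in H_0^{1/2}$, the statistic $\tilde\Xi f_\alpha$ converges in distribution, and with all its moments, to a random variable $\Xi_{\Psi,\theta}f$ whose law does not depend on $\alpha$. If $f\in H^1_0$, then for all $n\ge2$,
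\begin{equation}\label{main}
\Cu^n[\Xi_{\Psi,\theta}f]=2\theta\,\B^n_\Psi\int f(t)^ndt-2\sum_{|\m|=n}\M(\m)\int_{\R_0^n}\!du\int_{\R^n_<}\!dx\ \Re\Big\{\prod_{i=1}^n\hat f(u_i)\Phi(x_i)\Big\}\,\G_\theta^\m(u,x).
\end{equation}
\end{theorem}
\begin{proof} Section \ref{sect:main}. \end{proof}

The proof describes the limit by a pair of operators on $L^2(\R)$. With this description one can decide when the limit is Gaussian.

\begin{theorem}\label{thm:Gauss}
Let $\Psi$ be a shape with $\B^2_\Psi=1$ and let $\theta>0$. The variables $\Xi_{\Psi,\theta}f$ are Gaussian for all bounded $f\in H^{1/2}_0$ if and only if $\Psi$ is a translate of $\psi$. In that case
\[
\Xi_{\Psi,\theta}f\sim\No\Big(0,\int|\hat f(u)|^2\,u\coth\frac u{2\theta}\,du\Big).
\]
\end{theorem}
\begin{proof} Section \ref{sect:Gauss}. \end{proof}

The ``only if'' part and the value of the variance are in \cite{JL}. The ``if'' part contradicts the case $\Psi=\psi$ of \cite[Theorem 1.8]{JL}, which asserts that the limit is never Gaussian. The argument for that case, in \cite[Section 4.4]{JL}, deduces that a fourth cumulant is non-zero from a computer evaluation of a triple integral. Lemma~\ref{lem:Gauss} below shows that this cumulant vanishes. The outcome agrees with bosonization, according to which chiral fermions have Gaussian density fluctuations in thermal equilibrium \cite{DzL,CH} but not for general occupation numbers \cite{GGM}.

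\subsection{Outline of the main ideas}

The individual traces coming from \eqref{log} diverge as $N\to\infty$, and only their sum stays bounded. In \cite{JL} the cancellation is made at the end, so each divergent trace must first be computed up to $o(1)$. This requires uniform sine-kernel asymptotics with a rate, an unfolding of the semicircle density when $\alpha\le1/3$, and a Fourier analysis of an auxiliary process with test functions depending on $N$. A separate variance bound and a density argument then give the result for $H^{1/2}$.

We make the cancellation first. If we expand in $K$ and $1-K$, every surviving term contains two Hilbert--Schmidt factors, and the squared norm of each of them is the variance. It follows that the cumulants are continuous under strong convergence of $(K,F)$, provided the variance converges. In the Hermite basis, near the index $N$, the operator $K$ becomes multiplication by $\Psi(\cdot/\theta)$, and $F$ becomes the direct sum of two convolution operators. No rate is needed for this. The curvature of the semicircle law plays no role, since it cancels in the phase difference of two Hermite functions. The variance is then handled by dominated convergence and the Christoffel--Darboux formula.

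Several ingredients come from earlier work. For projection kernels, Breuer and Duits bounded cumulants by the variance \cite{BD14} and computed their limits from matrix entries near the index $N$ \cite{BD17,BD16}. Deleporte and Lambert \cite{DL} used the approximate Toeplitz structure of $F$ in the Hermite basis at the global scale. Our Hilbert--Schmidt condition is the one in Lundberg's quasi-free second quantization \cite{Lu}, and related regularized determinants appear in \cite{ABGK}. Lemma~\ref{lem:continuity} is an argument of the type used for Gr\"umm's convergence theorem \cite[Chapter 2]{Simon}. Lemma~\ref{lem:Gauss} adapts to positive temperature the commutator proof of the strong Szeg\H o theorem; see \cite{BD17} for its Baker--Campbell--Hausdorff form and \cite{KR} for a recent account. From \cite{JL} we take the view of $\Psi$ as a tail probability, the splitting of the variance in section~\ref{sect:CLT}, and the scaling argument in section~\ref{sect:Gauss}. None of the results just mentioned is assumed below.

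\subsection{Overview of the rest of the paper}

Section \ref{sect:abstract} contains two general lemmas on cumulants. Section \ref{sect:critical} proves theorem \ref{thm:main}, using three classical facts about Hermite functions which are derived in appendix \ref{sect:Hermite}. Section \ref{sect:further} proves theorems \ref{thm:CLT} and \ref{thm:Gauss}; it is not needed for the main theorem. Throughout, $N$ is large, $C$ denotes constants which do not depend on $N$ or on the Hermite indices, and
\[
L=N^\delta,\qquad T=\tau N^\alpha,\qquad \rho(t)=|\Psi(t)-\1_{t<0}| .
\]
The function $\rho$ is integrable, and it is monotone on each half-line. Hence $|t|\rho(t)\to0$ as $|t|\to\infty$.

\section{Cumulants are controlled by the variance}\label{sect:abstract}

Let $K$ and $F$ be any bounded self-adjoint operators on a Hilbert space, with $0\le K\le1$. For $\eps,\eps'\in\{0,1\}$, put
\[
K_1=K,\qquad K_0=1-K,\qquad F_{\eps\eps'}=K_\eps^{1/2}FK_{\eps'}^{1/2},\qquad V(K,F)=\|F_{10}\|_{\HS}^2=\|F_{01}\|^2_{\HS}.
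\]
Consider the polynomials
\[
Q_n(t_1,\dots,t_n)=\sum_{|\m|=n}\M(\m)\prod_{i=1}^\ell t_{\overline m_i},\qquad \kappa_n(t)=Q_n(t,\dots,t).
\]
The scalar case of \eqref{log} reads
\begin{equation}\label{kappa}
\sum_{n\ge1}\kappa_n(t)\frac{z^n}{n!}=\log\big(1+(e^z-1)t\big).
\end{equation}
Thus, for $n\ge2$, we have $\kappa_n(0)=0$ and $\kappa_n(1)=\sum_{|\m|=n}\M(\m)=0$. In the product $F^{m_1}K\cdots F^{m_\ell}K$, insert $1=K_0+K_1$ after each $F$ which is not followed by $K$. This gives
\begin{equation}\label{expansion}
\sum_{|\m|=n}\M(\m)\,F^{m_1}K\cdots F^{m_\ell}K=\sum_{\eps}Q_n(\eps)\,FK_{\eps_1}\cdots FK_{\eps_n},\qquad n\ge2.
\end{equation}
The two constant words have coefficient zero, so here and below $\eps$ runs over the \emph{non-constant} words in $\{0,1\}^n$.

\begin{lemma}\label{lem:bound}
Suppose that $V(K,F)<\infty$ and $n\ge2$. Then
\begin{equation}\label{Cn}
\Cu^n(K,F):=\sum_\eps Q_n(\eps)\tr\big[F_{\eps_n\eps_1}F_{\eps_1\eps_2}\cdots F_{\eps_{n-1}\eps_n}\big]
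\end{equation}
is well defined, $\Cu^2(K,F)=V(K,F)$, and
\begin{equation}\label{bound}
|\Cu^n(K,F)|\le4^nn!\,\|F\|^{n-2}\,V(K,F).
\end{equation}
If $KF(1-K)$ is trace class, then $\Cu^n(K,F)$ is the trace of \eqref{expansion}. In particular, for the modified GUE, $\Cu^n[\Xi f_\delta]=\Cu^n(K,F)$.
\end{lemma}

\begin{proof}
A non-constant cyclic word has a step from $1$ to $0$ and a step from $0$ to $1$. So each product in \eqref{Cn} contains both $F_{10}$ and $F_{01}$, and its trace norm is at most $\|F\|^{n-2}V(K,F)$. There are fewer than $2^n$ words, and $|Q_n(\eps)|\le 2^{n-1}n!$. This proves \eqref{bound}. The value of $\Cu^2$ follows from $Q_2=(1-t_1)t_2$. Finally, each product on the right of \eqref{expansion} contains $KF(1-K)$ or its adjoint, and the last claim follows from cyclicity of the trace.
\end{proof}

\begin{lemma}\label{lem:continuity}
Let $(K_N,F_N)$ and $(K,F)$ be such pairs on one Hilbert space. Suppose that $K_N\to K$ and $F_N\to F$ strongly, and that $V(K_N,F_N)\to V(K,F)<\infty$. Then $\Cu^n(K_N,F_N)\to\Cu^n(K,F)$ for every $n\ge2$.
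\end{lemma}

\begin{proof}
The operators are uniformly bounded, and the square root is a uniform limit of polynomials on $[0,1]$. Hence $(F_N)_{\eps\eps'}\to F_{\eps\eps'}$ strongly. In the Hilbert space of Hilbert--Schmidt operators, $(F_N)_{10}$ therefore converges weakly to $F_{10}$. The norms converge too, so it converges in norm, and so does its adjoint $(F_N)_{01}$.

If $A_N\to A$ strongly and $\|D_N-D\|_\HS\to0$, then $\|A_ND_N-AD\|_\HS\to0$, as one sees by approximating $D$ by an operator of finite rank. After a cyclic rotation, each trace in \eqref{Cn} has the form $\tr[(A_ND_N)(A'_ND'_N)]$ with two products of this kind. So it converges.
\end{proof}

\section{Cumulants of the critical model}\label{sect:critical}

In this section $f\in H^{1/2}_0$ is bounded, $K$ is the operator \eqref{kernel}, and $F$ is multiplication by $f(Lx)$.

\subsection{Matrix elements in the Hermite basis}

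Put $\phi_k(x)=\varphi_k(x/L)$. The matrix of $F$ in the basis $(\varphi_k)$ is
\[
f_{jk}=\frac1L\int f\phi_j\phi_k,\qquad\text{and}\qquad \sum_{j\ge0}f_{jk}^2=(f^2)_{kk}
\]
by Parseval's identity. The next lemma contains all the asymptotics that we use.

\begin{lemma}\label{lem:Hermite}
Let $0<\delta<1$.
\begin{itemize}
\item[(i)] If $k\ge N/2$ and $|x|\le L/4$, then $|\phi_k(x)|\le C$.
\item[(ii)] If $j/N\to1$, $k/N\to1$ and $(j-k)/4L\to u\in\R$, then for each compactly supported $g\in L^1(\R)$,
\[
2\int g\,\phi_j\phi_k=\int g(x)\cos\Big(2\pi ux-\frac{(j-k)\pi}2\Big)dx+o(1).
\]
\item[(iii)] For all $x\in\R$, we have $\sum_{k<N/2}\phi_k(x)^2\le\pi N$.
\end{itemize}
\end{lemma}
\begin{proof} Appendix \ref{sect:Hermite}. \end{proof}

We deduce the limits of two sums.

\begin{lemma}\label{lem:diagonal}
If $0\le g\le\rho$ and $g$ is continuous on $\R\setminus\{0\}$, then
\[
\frac LT\sum_{k\ge0}g\Big(\frac{k-N}T\Big)(f^2)_{kk}\ \longrightarrow\ \frac12\|f\|_{L^2}^2\int g .
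\]
\end{lemma}

\begin{proof}
By lemma \ref{lem:Hermite}(iii), the terms with $k<N/2$ contribute at most $C\frac NT\rho(-\frac N{2T})$, which tends to $0$. Write the rest as an integral over $t$, with $k=\lfloor N+Tt\rfloor$. The factor $L(f^2)_{kk}$ is bounded by (i), and it tends to $\frac12\|f\|_{L^2}^2$ for each $t$ by (ii). The integrand is dominated by the integrable function $C\sup_{|t'-t|\le1}\rho(t')$, so the claim follows.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $V_\nu=\sum_{j<\nu\le k}f_{jk}^2$. Then $V_{\lceil N\rceil}\to\|f\|_{H^{1/2}}^2$, and $V_\nu\le C\nu/N$ for all integers $\nu\ge N/2+1$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection on the span of $\varphi_0,\dots,\varphi_{\nu-1}$. Then $V_\nu=\frac12\|[\Pi,F]\|_\HS^2$, and the Christoffel--Darboux formula gives
\[
V_\nu=\frac{\nu}{2\pi^2N}\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\Delta(x,y)^2dxdy,\qquad
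\Delta(x,y)=\phi_\nu(x)\phi_{\nu-1}(y)-\phi_{\nu-1}(x)\phi_\nu(y).
\]
Outside the square $[-L/4,L/4]^2$, the integrand vanishes unless one variable, say $y$, lies in $\supp f$. In that case it is at most $CL^{-2}f(y)^2(\phi_\nu(x)^2+\phi_{\nu-1}(x)^2)$ by (i). Since $\int\phi_k^2=L$, the integral over this region is $O(1/L)$.

On the square, $\Delta^2$ is bounded by (i), and the other factor is in $L^1(\R^2)$ by \eqref{norm}. This proves the upper bound. Now let $\nu=\lceil N\rceil$. By (ii), $\phi_\nu^2$ and $\phi_{\nu-1}^2$ tend weakly to $\frac12$, and $\phi_\nu\phi_{\nu-1}$ tends weakly to $0$. Hence $\iint g_1(x)g_2(y)\Delta^2\to\frac12\int g_1\int g_2$ for all compactly supported $g_1,g_2\in L^1(\R)$. Such products span a dense subspace of $L^1(\R^2)$. So we may replace $\Delta^2$ by $\frac12$ in the limit, and we conclude by \eqref{norm}.
\end{proof}

\subsection{Convergence of the cumulants}

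The scales $\delta>\alpha$ can be included at no cost. Put $\theta=\lim T/4L$, so that $\theta=\tau/4$ if $\delta=\alpha$ and $\theta=0$ if $\delta>\alpha$. Let
\[
p(v)=\Psi(v/\theta)\quad\text{if }\theta>0,\qquad p(v)=\1_{v<0}\quad\text{if }\theta=0 .
\]
On $L^2(\R)$, let $P$ be multiplication by $p$, and let $W_f$ be the operator with kernel $\hat f(v-w)$. The Fourier transform identifies $W_f$ with multiplication by $f$. So $W_f$ is self-adjoint, $\|W_f\|=\|f\|_\infty$ and $W_f^2=W_{f^2}$.

\begin{proposition}\label{prop:limit}
Let $\alpha\le\delta<1$. Then $V(P,W_f)<\infty$, and for every $n\ge2$,
\[
\lim_{N\to\infty}\Cu^n[\Xi f_\delta]=2\,\Re\,\Cu^n(P,W_f).
\]
\end{proposition}

\begin{proof}
We move $K$ and $F$ to a fixed Hilbert space and check the hypotheses of lemma \ref{lem:continuity}.

\medskip\noindent{\it Step 1: rescaling the index.}
To a point $\xi=(v,a)$ of $\R\times\{0,1\}$ associate the integers
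\[
r(\xi)=\lfloor2Lv\rfloor,\qquad k(\xi)=\lceil N\rceil+2r(\xi)+a .
\]
Each integer is the value of $k(\xi)$ on a set of measure $1/2L$. Moreover $(k(\xi)-N)/4L\to v$ uniformly, and $k(\xi)<N$ if and only if $v<0$. Define an isometry $J:L^2(\R)\to L^2(\R\times\{0,1\})$ by
\[
(J\varphi_k)(\xi)=\sqrt{2L}\,(-1)^{r(\xi)}\,\1_{k(\xi)=k}.
\]
Let $F_N=JFJ^*$, and let $K_N$ be multiplication by $p_{k(\xi)}$, where $p_k$ is given by \eqref{kernel} for all $k\in\Z$. Since $K_NJ=JK$, we have $(F_N)_{\eps\eps'}=JF_{\eps\eps'}J^*$. Therefore $\Cu^n[\Xi f_\delta]=\Cu^n(K_N,F_N)$.

\medskip\noindent{\it Step 2: strong convergence.}
We have $p_{k(\xi)}\to p(v)$ for $v\ne0$, so $K_N\to P\oplus P$ strongly. Let $\xi'=(w,b)$, and set $f_{jk}=0$ if an index is negative. By lemma \ref{lem:Hermite}(i) and (ii), the kernel of $F_N$ is bounded on compact sets, uniformly in $N$, and
\begin{equation}\label{pointwise}
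\begin{aligned}
F_N(\xi,\xi')&=2L\,(-1)^{r(\xi)+r(\xi')}f_{k(\xi)k(\xi')}\\
&\longrightarrow\ \int f(x)\cos\Big(2\pi(v-w)x-\frac{(a-b)\pi}2\Big)dx=:F_\infty(\xi,\xi').
\end{aligned}
\end{equation}
The $2\times2$ matrix $\big(\cos(y-(a-b)\pi/2)\big)_{a,b}$ is the rotation by the angle $y$. A unitary matrix which does not depend on $y$ transforms it into $\operatorname{diag}(e^{-iy},e^{iy})$. This change of basis fixes $P\oplus P$ and turns $F_\infty$ into $W_f\oplus\overline{W_f}$, where the bar denotes the complex conjugate kernel.

Since $\|F_N\|\le\|f\|_\infty$, it follows from \eqref{pointwise} that $F_N\to F_\infty$ weakly. The same statement for the function $f^2$ says that $F_N^2\to F_\infty^2$ weakly. Thus $\|F_Ng\|\to\|F_\infty g\|$ for every vector $g$, and $F_N\to F_\infty$ strongly.

\medskip\noindent{\it Step 3: the variance.}
We have
\[
V(K_N,F_N)=\iint p_{k(\xi)}\big(1-p_{k(\xi')}\big)F_N(\xi,\xi')^2\,d\xi d\xi',
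\]
and the integrand converges almost everywhere to that of $V(P\oplus P,F_\infty)$. We use dominated convergence in the following form: if $0\le g_N\le G_N$, if $g_N\to g$ and $G_N\to G$ almost everywhere, and if $\int G_N\to\int G<\infty$, then $\int g_N\to\int g$.

Let $d_k=|p_k-\1_{k<N}|=\rho(\frac{k-N}T)$. Since $p_j=d_j$ for $j\ge N$ and $1-p_k=d_k$ for $k<N$,
\[
p_j(1-p_k)\le\1_{j<N\le k}+d_j+d_k .
\]
Let $G_N$ be the right-hand side at $j=k(\xi)$, $k=k(\xi')$, multiplied by $F_N(\xi,\xi')^2$. By lemmas \ref{lem:diagonal} and \ref{lem:corner},
\begin{equation}\label{dominant}
\iint G_N=V_{\lceil N\rceil}+2\sum_{k\ge0}d_k(f^2)_{kk}\ \longrightarrow\ \|f\|^2_{H^{1/2}}+4\theta\,\|f\|_{L^2}^2\int\rho .
\end{equation}
On the other hand, $\sum_{a,b}F_\infty(\xi,\xi')^2=2|\hat f(v-w)|^2$. So, with $d(v)=|p(v)-\1_{v<0}|$, the pointwise limit $G$ of $G_N$ satisfies
\[
\iint G=2\iint\big(\1_{v<0\le w}+d(v)+d(w)\big)\,|\hat f(v-w)|^2\,dvdw .
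\]
By \eqref{norm} and $\int d=\theta\int\rho$, this equals the limit in \eqref{dominant}. Hence $V(K_N,F_N)\to V(P\oplus P,F_\infty)<\infty$.

By lemma \ref{lem:continuity}, $\Cu^n[\Xi f_\delta]$ converges to $\Cu^n(P\oplus P,W_f\oplus\overline{W_f})=2\,\Re\,\Cu^n(P,W_f)$.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}}\label{sect:main}

By proposition \ref{prop:limit}, all cumulants of $\tilde\Xi f_\alpha$ converge, and hence so do all moments. The limits depend only on $\Psi$, $\theta$ and $f$. By \eqref{bound}, the exponential generating series of the limiting cumulants converges near $0$, and so does its exponential, which is the series of the limiting moments. The method of moments now gives convergence in distribution.

It remains to write $2\Re\,\Cu^n(P,W_f)$ in the form \eqref{main} when $f\in H^1_0$. In this case $\hat f\in L^1$. With $|u|_1=\sum_i|u_i|$, the inequalities of Cauchy--Schwarz and Young give
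\begin{equation}\label{integrable}
\int_{\R_0^n}(1+|u|_1)\prod_{i=1}^n|\hat f(u_i)|\,du\le n\,\big\|(1+|\cdot|)\hat f\big\|_{L^2}\|\hat f\|_{L^2}\|\hat f\|_{L^1}^{n-2}<\infty .
\end{equation}
Each trace in \eqref{Cn} is the integral of the product of the kernels. This integral converges absolutely, because replacing $\hat f$ by $|\hat f|$ keeps the operators bounded and does not change their Hilbert--Schmidt norms. Since $Q_n$ is affine in each variable, summing over $\eps$ gives
\[
\Cu^n(P,W_f)=\int_{\R^n}Q_n\big(p(v_1),\dots,p(v_n)\big)\prod_{i=1}^n\hat f(v_{i-1}-v_i)\,dv_1\cdots dv_n,\qquad v_0=v_n .
\]
Substitute $v_i=v+U_i$, with $v\in\R$ and $u\in\R_0^n$. Using $\sum\M(\m)=0$ to insert the term $\1_{v<0}$, we get
\[
2\Re\,\Cu^n(P,W_f)=2\int_{\R_0^n}\Re\Big\{\prod_{i=1}^n\hat f(u_i)\Big\}\sum_{|\m|=n}\M(\m)\int_\R\Big(\prod_{i=1}^\ell p(v+U_{\overline m_i})-\1_{v<0}\Big)dv\,du .
\]
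Let $Y_1,\dots,Y_n$ be independent random variables with density $\Phi$, and let $Z=\min_{i\le\ell}(\theta Y_i-U_{\overline m_i})$. The product in the inner integral is $\mathbb P[Z>v]$, so this integral equals $\E[Z]$. If $s$ is the index of the smallest of $Y_1,\dots,Y_\ell$, then
\[
Z=\theta Y_s-U_{\overline m_s}-\max_{i\le\ell}\big\{U_{\overline m_i}-U_{\overline m_s}-\theta(Y_i-Y_s)\big\}.
\]
The maximum lies in $[0,|u|_1]$, so by \eqref{integrable} the three terms can be integrated separately.

The variable $Y_s$ has density $\ell\,\Phi\Psi^{\ell-1}$, and $\int_{\R^n_0}\prod_i\hat f(u_i)\,du=\int f^n$. By \eqref{B}, the first term therefore contributes $2\theta\B_\Psi^n\int f^n$. The second term contributes nothing, since $\E[U_{\overline m_s}]$ is odd in $u$ and $\Re\prod_i\hat f(u_i)$ is even. For the third term, write $Y_i=x_{\sigma(i)}$ with $x\in\R^n_<$ and $\sigma\in\mathbb S(n)$. By \eqref{G}, the expectation of the maximum is $\int_{\R_<^n}\prod_i\Phi(x_i)\,\G^\m_\theta(u,x)\,dx$. This proves \eqref{main}. \qed

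\section{Central limit theorems}\label{sect:further}

\subsection{The Fermi function and the step function}

\begin{lemma}\label{lem:Gauss}
Suppose that $\theta=0$, or that $\theta>0$ and $\Psi$ is a translate of $\psi$. Then, for every bounded $f\in H^{1/2}_0$, we have $\Cu^n(P,W_f)=0$ for all $n\ge3$, and
\[
2\,\Cu^2(P,W_f)=\int|\hat f(u)|^2\,u\coth\frac u{2\theta}\,du ,
\]
where $u\coth(u/2\theta)$ stands for $|u|$ if $\theta=0$.
\end{lemma}

\begin{proof}
Let $\gamma(u)=(1-e^{-u/\theta})^{-1}$ if $\theta>0$, and $\gamma(u)=\1_{u>0}$ if $\theta=0$. Then
\begin{equation}\label{balance}
(1-p(v))\,p(w)=\gamma(v-w)\,\big(p(w)-p(v)\big),\qquad v\neq w .
\end{equation}
This is clear if $\theta=0$, and otherwise it holds because $p(v)/(1-p(v))$ is proportional to $e^{-v/\theta}$. Since $\int(p(w)-p(w+u))\,dw=u$, we get $\Cu^2(P,W_f)=\int|\hat f(u)|^2u\gamma(u)\,du$. Symmetrizing in $u$ gives the stated value.

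For $n\ge3$, we first reduce to the case $\hat f\in C_c^\infty(\R\setminus\{0\})$. Take a real, even $\eta\in C_c^\infty(\R)$ which equals $1$ near $0$, and define $f_R$ by $\hat f_R(u)=(\eta(u/R)-\eta(Ru))\hat f(u)$. These functions are of the required kind, since $\hat f$ is smooth. They are uniformly bounded and converge to $f$ in $L^2$ as $R\to\infty$, so $W_{f_R}\to W_f$ strongly. Also $V(P,W_{f_R})\to V(P,W_f)$ by dominated convergence. So lemma \ref{lem:continuity} justifies the reduction.

Now write $W=W_f$. The operator $(1-P)WP$ is trace class: its kernel is a Schwartz function if $\theta>0$, and it is the restriction of a $C_c^\infty$ function to a quadrant if $\theta=0$. Let $A$ be convolution by $-\gamma\hat f$. This operator is bounded and commutes with $W$, and \eqref{balance} says that
\[
[P,A]=(1-P)WP .
\]
Hence the operator $D=A+WP$ satisfies $PD=(A+W)P$ and $(1-P)D=A(1-P)$. It follows that $e^{zD}=e^{z(A+W)}P+e^{zA}(1-P)$, that is,
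\[
1+(e^{zW}-1)P=e^{-zA}e^{zD}.
\]
By lemma \ref{lem:bound}, $\Cu^n(P,W)$ is the trace of the coefficient of $z^n/n!$ in $\log(e^{-zA}e^{zD})$. By the Baker--Campbell--Hausdorff formula, this coefficient is a linear combination of commutators $[Z_1,[\dots[Z_{n-2},[A,D]]\dots]]$ with $Z_i\in\{A,D\}$. The operator $[A,D]=-W(1-P)WP$ is trace class, so these commutators have trace zero when $n\ge3$.
\end{proof}

\subsection{Proof of theorem \ref{thm:CLT}}\label{sect:CLT}

For $\delta>\alpha$, combine proposition \ref{prop:limit} with the case $\theta=0$ of lemma \ref{lem:Gauss}. Now let $\delta<\alpha$, so that $T/L\to\infty$. We have
\[
\Var[\Xi f_\delta]=\sum_{j,k}p_j(1-p_k)f_{jk}^2=\sum_kp_k(1-p_k)(f^2)_{kk}+\sum_{j<k}(p_j-p_k)^2f_{jk}^2 .
\]
By lemma \ref{lem:diagonal}, the first sum on the right is $\frac T{2L}(\B_\Psi^2\|f\|_{L^2}^2+o(1))$. Let $q_\nu=p_{\nu-1}-p_\nu\ge0$. Since $(p_j-p_k)^2\le\sum_{j<\nu\le k}q_\nu$, the second sum is at most $\sum_{\nu\ge1} q_\nu V_\nu$. By lemma \ref{lem:corner}, the terms with $\nu\ge N/2+1$ contribute at most $\frac CN\sum_\nu\nu q_\nu=\frac CN\sum_kp_k=O(1)$. For the other terms, $V_\nu\le CN/L$ by lemma \ref{lem:Hermite}(iii), and the weights $q_\nu$ add up to at most $\rho(-N/3T)=o(T/N)$. So the second sum is $o(T/L)$, and
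\[
N^{\delta-\alpha}\Var[\Xi f_\delta]\to\tfrac\tau2\B_\Psi^2\|f\|_{L^2}^2 .
\]
By \eqref{bound}, the cumulants of order $n\ge3$ of $N^{(\delta-\alpha)/2}\tilde\Xi f_\delta$ tend to $0$. \qed

\subsection{Proof of theorem \ref{thm:Gauss}}\label{sect:Gauss}

The ``if'' part follows from proposition \ref{prop:limit} and lemma \ref{lem:Gauss}. Conversely, suppose that all the limits are Gaussian. Take a non-zero $f\ge0$ in $H_0^1$, apply \eqref{main} to $f(\cdot/R)$, and let $R\to\infty$. The first term is $2\theta R\,\B^n_\Psi\int f^n$. The second term stays bounded, because $0\le\G^\m_\theta\le n!\,|u|_1$ and $\int_{\R_0^n}|u|_1\prod_i|\hat f(u_i)|\,du$ is invariant under dilations of $f$. Hence $\B_\Psi^n=0$ for all $n\ge3$.

We have $\int x\,\ell\,\Phi\Psi^{\ell-1}dx=\int(\Psi^\ell-\1_{x<0})\,dx$, so \eqref{B} says that $\B^n_\Psi=\int\kappa_n(\Psi(x))\,dx$. Differentiating \eqref{kappa} in $z$ and in $t$ gives $\kappa_1(t)=t$ and $\kappa_{n+1}(t)=t(1-t)\kappa_n'(t)$. Therefore, for all $n\ge1$,
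\[
\int\kappa_n'(\Psi)\,\Psi(1-\Psi)\,dx=\B_\Psi^{n+1}=\1_{n=1}=\kappa_n(1)-\kappa_n(0)=\int\kappa_n'(\Psi)\,\Phi\,dx .
\]
The polynomial $\kappa_n'$ has degree exactly $n-1$, so the $\kappa_n'$ span all polynomials. Thus the measures $\Psi(1-\Psi)\,dx$ and $\Phi\,dx$ have the same image under $\Psi$. The image of the second one is Lebesgue measure on $[0,1]$, which has no atoms. So the monotone function $\Psi$ is injective on the interval $\{0<\Psi<1\}$, which carries both measures. The two measures are then equal, that is, $\Psi'=-\Psi(1-\Psi)$. The shapes which solve this equation are the translates of $\psi$. \qed

\appendix

\section{Asymptotics of the Hermite functions}\label{sect:Hermite}

We prove lemma \ref{lem:Hermite}. Parts (i) and (ii) follow from a weak form of the Plancherel--Rotach formula \cite{PR}, which we derive by the usual Liouville--Green argument.

For $t^2\le k$, let $\omega_k(t)=\sqrt{2k+1-t^2}$ and $\zeta=h_k-ih_k'/\omega_k$. The equation $h_k''=-\omega_k^2h_k$ gives
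\[
|\zeta'-i\omega_k\zeta|=\frac{|\omega_k'h_k'|}{\omega_k^2}\le\frac{|t|}k\,|\zeta| .
\]
By Gronwall's inequality, $\zeta(t)=\zeta(0)\exp\big(i\int_0^t\omega_k\big)\big(1+O(t^2/k)\big)$. We have
\[
h_{2m}(0)=(-1)^m\pi^{-1/4}2^{-m}\binom{2m}m^{1/2},\qquad h_{2m+1}'(0)=\sqrt{4m+2}\;h_{2m}(0),
\]
so parity and Stirling's formula give $\zeta(0)=(-i)^k\pi^{-1/2}(2/k)^{1/4}(1+O(1/k))$. Now take real parts and put $t=cx/L$. Uniformly for $k\ge N/2$ and $|x|\le L/4$, we obtain
\[
\phi_k(x)=\Big(\frac Nk\Big)^{1/4}\Big\{\cos\Big(S_k(x)-\frac{k\pi}2\Big)+O\Big(\frac{x^2}{L^2}+\frac1N\Big)\Big\},\qquad S_k(x)=\int_0^{cx/L}\omega_k .
\]
This proves (i).

Under the assumptions of (ii), it follows that, uniformly on compact sets,
\[
2\phi_j\phi_k=\cos\Big(S_j-S_k-\frac{(j-k)\pi}2\Big)+\cos\Big(S_j+S_k-\frac{(j+k)\pi}2\Big)+o(1).
\]
On compact sets, $\omega_j(cx/L)$ and $\omega_k(cx/L)$ are both $\sqrt{2N}(1+o(1))$. Hence
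\[
(S_j-S_k)'=\frac cL\cdot\frac{2(j-k)}{\omega_j+\omega_k}\to2\pi u,\qquad (S_j+S_k)'=\lambda\,(1+o(1)),\quad\lambda=\frac{2\pi N}L\to\infty .
\]
The first relation gives the main term in (ii). By the second, for every bounded interval $I$,
\[
\int_Ie^{i(S_j+S_k)}=\frac1\lambda\int_I(S_j+S_k)'\,e^{i(S_j+S_k)}+o(1)\ \longrightarrow\ 0 .
\]
Since step functions are dense in $L^1$, the second cosine contributes $o(1)$. This proves (ii).

For (iii), let $g$ be a real linear combination of the $h_k$ with $k<N/2$. Then
\[
\|g'\|_{L^2}^2\le\langle g,-g''+t^2g\rangle\le2N\|g\|_{L^2}^2,\qquad\text{so}\qquad \|g\|_\infty^2\le\|g\|_{L^2}\|g'\|_{L^2}\le\sqrt{2N}\,\|g\|_{L^2}^2 .
\]
The choice $g=\sum_{k<N/2}h_k(t_0)h_k$ gives $\sum_{k<N/2}h_k(t_0)^2\le\sqrt{2N}$ for every $t_0$. Since $c\sqrt{2N}=\pi N$, this is (iii). \qed

\end{document}
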